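\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Gammaloop}{\Gamma^{\mathrm{loop}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Ctop}{C^{\mathrm{top}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Rational strata in topological recursion relations of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

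\begin{abstract}
Janda and Wang computed the coefficient of the bouquet class in topological recursion relations of degree $g$ on $\Mbar_{g,n}$. We extend their theorem to the whole range of degrees. (i) For every monomial in $\psi$ classes of degree $d\geq g$, we construct a relation of the same shape in which the coefficient of every stratum with only rational components is given by a closed formula. (ii) We deduce this from an exact formula in the Chow ring, obtained by inverting the top-degree part of Pixton's double ramification formula. There are two applications. In degree $g+1$, the coefficients of the rational strata have a new ambiguity in every genus. In degree $3g-3+n$, the exact formula gives a proof of Witten's conjecture from Pixton's relations, as asked for by Janda and Wang.
\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

\subsection{Rational strata in topological recursion relations}
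Let $\Mbar_{g,n}$ denote the moduli space of $n$-pointed stable complex curves of genus $g$. We always assume $n\geq1$ and $2g-2+n>0$. Its strata are indexed by the set $G_{g,n}$ of stable graphs, and each $\Gamma\in G_{g,n}$ has a gluing map
\[
\xi_\Gamma\colon\prod_{v\in V(\Gamma)}\Mbar_{g(v),n(v)}\to\Mbar_{g,n}.
\]
A \emph{topological recursion relation} is a linear relation in the rational Chow ring among the classes $\xi_{\Gamma*}(\gamma)$, where $\gamma$ is a monomial in $\psi$ classes. Each such relation gives a universal equation for Gromov--Witten invariants.

Ionel \cite{Io} proved that monomials in $\psi$ classes of degree at least $\max(g,1)$ vanish in the cohomology of $\mathcal M_{g,n}$. Graber and Vakil \cite{GV} showed that a tautological class of degree $d$ is supported on curves with at least $d-g+1$ components of genus $0$. Boundary expressions without $\kappa$ classes were constructed in \cite{CJWZ,KLLS}. By iterating them, one can write any monomial using only \emph{reduced} terms. These are the terms $\xi_{\Gamma*}(\gamma)$ in which $\gamma$ has degree less than $\max(g(v),1)$ at every vertex $v$.

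Call a stable graph \emph{rational} if all its vertices have genus $0$. A reduced term of degree $d$ with a rational graph has no $\psi$ classes and has $d-g+1$ vertices. In the corresponding universal equation, these are the terms that involve genus-$0$ invariants only.

For $d=g$ there is one such graph, the \emph{bouquet}, which has one vertex and $g$ loops. Confirming a conjecture of Kimura and Liu \cite{KL}, Janda and Wang \cite[Theorem~1]{JW} proved that for $\sum k_i=g$ the monomial $\prod\psi_i^{k_i}$ has a reduced expression in which the bouquet has coefficient
\begin{equation}\label{eq:JW}
\frac{1}{8^g\prod_{i=1}^n(2k_i+1)!!}.
\end{equation}
For $d>g$ their algorithm produces reduced expressions, but no formula for the coefficients. Our first result gives such a formula for all rational graphs in all degrees.

We write $[f]_M$ for the coefficient of a monomial $M$ in $f$. The numbers \eqref{eq:JW} are collected in the polynomials
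\[
F_g(a_1,\dots,a_n)=\frac1{8^g}\Big[\prod_{i=1}^nS(ta_i)\Big]_{t^{2g}},\qquad S(z)=\frac{\sinh z}{z}.
\]
Let $a\in\RR^n$, and let $\Gamma\in G_{g,n}$ have vertex set $V$ and edge set $E$. Orient each edge $e$ arbitrarily, from a vertex $e^-$ to a vertex $e^+$. Given a \emph{flow} $w\in\RR^E$, give the $i$-th leg the weight $a_i$, and give the halves of $e$ at $e^-$ and $e^+$ the weights $-w_e$ and $w_e$. Let $\ba_v$ be the list of weights at the vertex $v$, and let $x_v$ be their sum. For \emph{masses} $m\in\RR_{>0}^V$, set
\begin{equation}\label{eq:region}
R_\Gamma=\Big\{w\in\RR^E:\ w_e\Big(\frac{x_{e^-}}{m_{e^-}}-\frac{x_{e^+}}{m_{e^+}}\Big)>0\ \text{ for all }e\in E\Big\}.
\end{equation}
So $R_\Gamma$ consists of the flows that run from larger to smaller values of $x_v/m_v$. It is a finite union of bounded open polytopes, and it is empty if $\Gamma$ has a loop. If $E=\emptyset$, it is a point of measure $1$. We average over the masses by
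\begin{equation}\label{eq:average}
\EE f=\int_{\RR_{>0}^V}f(m)\prod_{v\in V}\frac{m_v^{\chi_v-1}e^{-m_v}}{(\chi_v-1)!}\,dm_v,\qquad\chi_v=2g(v)-2+n(v).
\end{equation}

For $\Gamma\in G_{g,n}$ without loops, let $\Gammaloop$ be obtained by replacing each vertex $v$ by a vertex of genus $0$ with $g(v)$ loops. Every rational graph arises in this way from a unique $\Gamma$. Define
\begin{equation}\label{eq:P}
P_\Gamma(a)=\frac1{|\Aut(\Gamma)|}\;\EE\int_{R_\Gamma}\ \prod_{v\in V}F_{g(v)}(\ba_v)\prod_{e\in E}|w_e|\,dw_e .
\end{equation}

\begin{theorem}\label{thm:main}
For any non-negative integers $k_1,\dots,k_n$ with $d=\sum k_i\geq g$, there is a topological recursion relation on $\Mbar_{g,n}$ of the form
\[
\prod_{i=1}^n\psi_i^{k_i}=2^d\prod_{i=1}^nk_i!\ \sum_{\Gamma}\big[P_\Gamma\big]_{a_1^{2k_1}\cdots a_n^{2k_n}}\,(\xi_{\Gammaloop})_*(1)+\cdots .
\]
The sum is over the graphs $\Gamma\in G_{g,n}$ with $d-g+1$ vertices and no loops. Every omitted term is reduced and has a vertex of positive genus.

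Each $P_\Gamma$ in the sum is a homogeneous polynomial of degree $2d$ with rational coefficients. It is non-negative on $\RR^n$, and positive where $\sum a_i\neq0$.
\end{theorem}

For $d=g$ only the trivial graph occurs, $P_\Gamma=F_g$, and we recover \eqref{eq:JW}. This case is an input to our proof. For the monomial $\psi_1^d$, every rational graph with $d$ edges has a strictly positive coefficient. For $g=0$ nothing is omitted, and we obtain an $S_n$-equivariant expansion of all $\psi$ monomials in boundary strata. Other genus-$0$ expansions, which depend on an ordering of the markings, are given in \cite{GGL}. For $d=g+1$, the integrals \eqref{eq:P} are evaluated in Corollary~\ref{cor:two}.

\subsection{A formula without omitted terms}
In Section~\ref{ss:theta} we define explicit classes $\Theta^j_{g,n}(a)$ of degree $j$, which are polynomial in $a\in\RR^n$ and contain no $\kappa$ classes. When $\sum a_i=0$, the class $\Theta^j_{g,n}(a)$ is the part of Pixton's degree-$j$ double ramification class that is homogeneous of degree $2j$ in $a$. Put $\Theta^{\leq g}_{g,n}=\sum_{j\leq g}\Theta^j_{g,n}$.

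\begin{theorem}\label{thm:exact}
In the Chow ring of $\Mbar_{g,n}$,
\begin{equation}\label{eq:exact}
\exp\Big(\frac12\sum_{i=1}^na_i^2\psi_i\Big)=\sum_{\Gamma\in G_{g,n}}\frac1{|\Aut(\Gamma)|}\;\EE\int_{R_\Gamma}\xi_{\Gamma*}\Big(\prod_{v\in V}\Theta^{\leq g(v)}_{g(v),n(v)}(\ba_v)\Big)\prod_{e\in E}|w_e|\,dw_e .
\end{equation}
Each summand is a polynomial in $a$ with rational coefficients.
\end{theorem}

Thus a $\psi$ monomial of any degree is glued in a single step from classes whose degree is at most their genus.

The proof has two parts. First, $\Theta^j_{g,n}=0$ for $j>g$. This is a resummation of relations that Clader, Janda, Wang and Zakharov \cite{CJWZ} obtained with the dilaton equation; see also \cite[Proposition~12]{JW}. Second, integration over $R_\Gamma$ inverts the top-degree part of Pixton's graph sum. This is the main new step, and we prove it by deletion and contraction of edges. The condition \eqref{eq:region} was suggested by the analogy with Harder--Narasimhan filtrations and Reineke's inversion formula \cite{Re}. The top-degree part of Pixton's formula has been studied for other purposes by Bae, Molcho and Pixton \cite[\S6]{BMP}.

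\subsection{Non-uniqueness of the coefficients above degree $g$}
The \emph{rational part} of a relation is the formal sum of its terms $\xi_{\Gamma*}(1)$ with $\Gamma$ rational. In degree $g$, \cite[Conjecture~3]{JW} predicts that a relation with only reduced terms has rational part zero. We do not treat that conjecture here.

In degree $g+1$, the WDVV relation and Getzler's relation \cite{Ge} have nonzero rational parts. One might hope that the coefficients in Theorem~\ref{thm:main} are unique up to gluing push-forwards of these relations, or at least of relations of bounded genus. This is false.

\begin{theorem}\label{thm:nonunique}
For every $g\geq0$ there is a topological recursion relation of degree $g+1$ on $\Mbar_{g,4g+4}$, with only reduced terms, whose rational part is not the rational part of any linear combination of gluing push-forwards of topological recursion relations of genus less than $g$.
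\end{theorem}

Theorem~\ref{thm:main} therefore describes one particular relation among many. We do not obtain closed formulas for its omitted coefficients. They are computed from \eqref{eq:exact} by reducing the classes at the vertices.

\subsection{Intersection numbers}
Janda and Wang derived from Pixton's relations an algorithm for the numbers $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g=\int_{\Mbar_{g,n}}\prod\psi_i^{k_i}$, and they proposed recovering Witten's conjecture \cite{Wi} from it. The top-degree part of \eqref{eq:exact} rests on the same relations. It yields Kontsevich's theorem \cite{Ko} in the form of \cite{DVV}.

\begin{corollary}[Witten--Kontsevich]\label{cor:DVV}
For $2g-2+n\geq2$,
\begin{align*}
&(2k_1+1)!!\,\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g=\sum_{j=2}^n\frac{(2k_1+2k_j-1)!!}{(2k_j-1)!!}\Big\langle\tau_{k_1+k_j-1}\prod_{i\neq1,j}\tau_{k_i}\Big\rangle_g\\
&\qquad+\sum_{l+l'=k_1-2}\frac{(2l+1)!!\,(2l'+1)!!}{2}\bigg(\Big\langle\tau_l\tau_{l'}\prod_{i\geq2}\tau_{k_i}\Big\rangle_{g-1}\\
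&\hspace{150pt}+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{2,\dots,n\}}}\Big\langle\tau_l\prod_{i\in I}\tau_{k_i}\Big\rangle_{g_1}\Big\langle\tau_{l'}\prod_{i\in J}\tau_{k_i}\Big\rangle_{g_2}\bigg),
\end{align*}
where unstable brackets and brackets with a negative index are zero.
\end{corollary}

Only the derivation is new. The closest earlier proofs are \cite{AHS}, which uses integrals over double ramification cycles, and \cite{Sa}, where integrals over polytopes of edge weights arise from $k$-differentials.

\medskip

The paper is arranged as follows. Section~\ref{sec:prelim} recalls the results we use and introduces the classes $\Theta^j_{g,n}$. Section~\ref{sec:inversion} proves Theorem~\ref{thm:exact}, and Section~\ref{sec:coeff} deduces Theorem~\ref{thm:main}. Theorem~\ref{thm:nonunique} is proved in Section~\ref{sec:nonunique}, and Corollary~\ref{cor:DVV} in Section~\ref{sec:WK}.

\section{Topological recursion relations and Pixton's formula}\label{sec:prelim}

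\subsection{Decorated graphs}
Let $\cS_{g,n}$ be the $\QQ$-vector space whose basis consists of the isomorphism classes of \emph{pairs} $[\Gamma,\gamma]$. Here $\Gamma\in G_{g,n}$, and $\gamma$ is a monomial in symbols $\psi_h$ indexed by the half-edges of $\Gamma$, including the legs. If $d_v$ is the degree of $\gamma$ at $v$, the degree of the pair is $d=|E|+\sum d_v$. Since $g=|E|-|V|+1+\sum g(v)$, we have
\begin{equation}\label{eq:count}
\sum_{v\in V}\big(d_v-g(v)\big)=d-g+1-|V|.
\end{equation}
The topological recursion relations form the kernel of the map $[\Gamma,\gamma]\mapsto\xi_{\Gamma*}(\gamma)$. Gluing push-forwards lift to the spaces $\cS_{g,n}$ by inserting graphs into vertices. We extend scalars to $\RR$ when needed, and we read identities of power series degree by degree.

\begin{theorem}[{\cite[Theorem~1 and Corollary~10]{JW}}]\label{thm:JW}
Every $\psi$ monomial on $\Mbar_{g,n}$ is equal in the Chow ring to a $\QQ$-linear combination of reduced pairs of the same degree. For a monomial $\prod\psi_i^{k_i}$ of degree $g$, the combination can be chosen so that the bouquet has coefficient \eqref{eq:JW}.
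\end{theorem}

The cases not covered in \cite{JW}, where the degree is less than $\max(g,1)$, are trivial.

Under \eqref{eq:average}, the $m_v$ are independent gamma variables with parameters $\chi_v$, and $\sum\chi_v=\chi:=2g-2+n$. Write $m(U)=\sum_{v\in U}m_v$ for $U\subset V$, and likewise for other vectors. Put $(c)_N=c(c+1)\cdots(c+N-1)$. We use two standard facts.
\begin{enumerate}
\item[(G1)] Let $V$ be partitioned into blocks $U$. Then $m(U)$ is a gamma variable with parameter $\sum_{v\in U}\chi_v$. The sums $m(U)$ and the vectors $(m_v/m(U))_{v\in U}$ are mutually independent.
\item[(G2)] If $\theta=m/m(V)$ and $N=\sum N_v$, then $\EE\prod_v\theta_v^{N_v}=\prod_v(\chi_v)_{N_v}/(\chi)_N$.
\end{enumerate}

\subsection{Sums over weightings}\label{ss:weightings}
Here and in Sections~\ref{ss:flows} and \ref{ss:inverse}, $\Gamma=(V,E)$ is any finite oriented graph. Loops and multiple edges are allowed. For $e\in E$ and $w\in\RR^E$, put
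\[
\delta_e=1_{e^-}-1_{e^+}\in\RR^V,\qquad\delta w=\sum_ew_e\delta_e .
\]
For a function of $b\in\RR^V$, let $D_e$ be its derivative in the direction $\delta_e$. For a polynomial $p(w)$, let $\partial_ep=\partial p/\partial w_e$, and let $p|_e$ be its restriction to $w_e=0$. Deletion and contraction of $e$ give the graphs $\Gamma\setminus e$ and $\Gamma/e$, which agree if $e$ is a loop. When we contract edges, we add the entries of a vector in $\RR^V$ over the identified vertices and keep the same letter for the result.

Let $\Gamma$ be connected, let $Q\in\QQ[w]$, and let $b\in\ZZ^V$ satisfy $b(V)=0$. By \cite[Proposition~$3''$]{JPPZ}, the sum
\begin{equation}\label{eq:rsum}
r^{-h^1(\Gamma)}\sum_{\substack{w\in\{0,\dots,r-1\}^E\\ \delta w\equiv b\ (\mathrm{mod}\ r)}}Q(w)
\end{equation}
is a polynomial in $r$ for $r\gg0$. Its constant term $C_\Gamma(Q;b)$ is a polynomial in $b$, by \cite{Pi} and \cite[Theorem~4.1]{Sp}. We call the $w$ in \eqref{eq:rsum} the \emph{weightings} for $b$. If $Q$ does not involve $w_e$, then
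\begin{equation}\label{eq:contract}
C_\Gamma(Q;b)=C_{\Gamma/e}(Q;b).
\end{equation}
Indeed, forgetting $w_e$ is a bijection on weightings if $e$ is not a loop, and it is $r$-to-one if $e$ is a loop.

The proof of the next lemma shifts a weighting along one edge, an idea taken from \cite{Sp}.

\begin{lemma}\label{lem:C}
The polynomial $C_\Gamma(Q;b)$ has degree at most $\deg Q$. For homogeneous $Q$, let $\Ctop_\Gamma(Q)$ be its part of degree $\deg Q$, and extend $\Ctop_\Gamma$ linearly in $Q$. Then
\[
D_e\Ctop_\Gamma(Q)=\Ctop_\Gamma(\partial_eQ)-\Ctop_{\Gamma\setminus e}\big((\partial_eQ)|_e\big),
\]
where the last term is omitted if $e$ is a bridge.
\end{lemma}

\begin{proof}
Adding $1$ to $w_e$ modulo $r$ gives a bijection $w\mapsto w'$ from the weightings for $b$ to those for $b+\delta_e$. We have $w'=w+1_e$ unless $w'_e=0$, and in that case $w_e+1=r$. Hence
\[
\sum_{w'}Q(w')=\sum_wQ(w+1_e)-\sum_{j\geq1}\frac{r^j}{j!}\sum_{w':\,w'_e=0}(\partial_e^jQ)(w').
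\]
If $e$ is not a bridge, the innermost sum runs over the weightings of $\Gamma\setminus e$, and $h^1(\Gamma\setminus e)=h^1(\Gamma)-1$. After division by $r^{h^1(\Gamma)}$, only $j=1$ contributes to the constant term. If $e$ is a bridge, the innermost sum is either empty for $r\gg0$ or runs over the weightings of the two components of $\Gamma\setminus e$. It is then divisible by $r^{h^1(\Gamma)}$, and no $j$ contributes. Thus
\[
C_\Gamma(Q;b+\delta_e)-C_\Gamma(Q;b)=C_\Gamma\big(Q(w+1_e)-Q(w);b\big)-C_{\Gamma\setminus e}\big((\partial_eQ)|_e;b+\delta_e\big),
\]
with the last term omitted for a bridge. The $\delta_e$ span the hyperplane $b(V)=0$, and $C_\Gamma(1;b)=1$. So the degree bound follows by induction on $\deg Q$. For homogeneous $Q$, the part of degree $\deg Q-1$ of the last identity is the stated formula.
\end{proof}

Let $I$ be the linear operator $\prod_ew_e^{j_e}\mapsto\prod_ew_e^{j_e+1}/(j_e+1)$, where the products run over the edges of the graph in question. Fix masses $m\in\RR_{>0}^V$. For connected $\Gamma$, a polynomial $p(w)$ and \emph{arbitrary} $b\in\RR^V$, define
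\[
\Phi_\Gamma(p;b)=(-1)^{|E|}\,\Ctop_\Gamma\Big(Ip;\ b-\frac{b(V)}{m(V)}\,m\Big).
\]
For disconnected $\Gamma$, let $\Phi_\Gamma$ be the tensor product of these linear forms over the components. Three properties are immediate:
\begin{itemize}
\item $\Phi_\Gamma$ depends on $m$ polynomially through the ratios $m_v/m(U)$, where $U$ is the vertex set of the component of $v$.
\item $\Phi_\Gamma$ does not change if a multiple of $m$ is added to $b$ on one component.
\item $\Phi_\Gamma(p;0)=0$ if $E\neq\emptyset$, and $\Phi_\Gamma(p;b)=p$ if $E=\emptyset$.
\end{itemize}

\begin{lemma}\label{lem:Phi}
For every edge $e$,
\begin{equation}\label{eq:DPhi}
D_e\Phi_\Gamma(p)=\Phi_\Gamma(\partial_ep)-\Phi_{\Gamma/e}(p|_e)+\Phi_{\Gamma\setminus e}(p|_e),
\end{equation}
where the last term is omitted if $e$ is a bridge. If $\Gamma$ has a loop, then $\Phi_\Gamma=0$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is connected. The projection $b\mapsto b-b(V)m/m(V)$ fixes $\delta_e$ and commutes with contraction. We have
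\[
\partial_eIp=I(\partial_ep)+I(p|_e),\qquad(\partial_eIp)|_e=I(p|_e),
\]
where $I(p|_e)$ is taken with respect to $E\setminus\{e\}$. So \eqref{eq:DPhi} follows from Lemma~\ref{lem:C} and \eqref{eq:contract}. If $e$ is a loop, then $D_e=0$ and the last two terms cancel. Hence $\Phi_\Gamma(\partial_ep)=0$ for all $p$, and $\partial_e$ is surjective.
\end{proof}

\subsection{The classes $\Theta_{g,n}$}\label{ss:theta}
For $\Gamma\in G_{g,n}$ and $a\in\RR^n$, let $b(a)\in\RR^V$ assign to each vertex the sum of the $a_i$ over its legs. In the notation of the introduction, $x=b(a)-\delta w$. Put
\[
p_\Gamma(a)=\prod_{i=1}^ne^{a_i^2\psi_i/2}\prod_{e=(h,h')\in E}w_e\,e^{w_e^2(\psi_h+\psi_{h'})/2}.
\]
This is a power series in the $\psi_h$ whose coefficients are polynomials in $a$ and $w$. Applying $\Phi_\Gamma$ coefficientwise, we define
\begin{equation}\label{eq:Theta}
\Theta_{g,n}(a)=\sum_{\Gamma\in G_{g,n}}\frac1{|\Aut(\Gamma)|}\Big[\Gamma,\ \EE\,\Phi_\Gamma\big(p_\Gamma(a);b(a)\big)\Big].
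\end{equation}
Its part $\Theta^j_{g,n}(a)$ of degree $j$ is homogeneous of degree $2j$ in $a$. It has rational coefficients by (G2).

Let us compare this with Pixton's class. For $a\in\ZZ^n$ with $\sum a_i=0$, that class is
\begin{equation}\label{eq:Pixton}
\sum_{\Gamma\in G_{g,n}}\frac1{|\Aut(\Gamma)|}\bigg[\Gamma,\ \prod_{i=1}^ne^{a_i^2\psi_i/2}\;C_\Gamma\bigg(\prod_{e=(h,h')}\frac{1-e^{w_e^2(\psi_h+\psi_{h'})/2}}{\psi_h+\psi_{h'}};\ b(a)\bigg)\bigg].
\end{equation}
The usual formula \cite{JPPZ} has $-w_e(r-w_e)$ in place of $w_e^2$. This gives the same constant term, because the sums \eqref{eq:rsum} are polynomials in $r$. In particular the summands do not depend on the orientations.

The factor of the edge $e$ in \eqref{eq:Pixton} is $-\int_0^{w_e}te^{t^2(\psi_h+\psi_{h'})/2}\,dt$. By Lemma~\ref{lem:C}, the degree-$j$ part of \eqref{eq:Pixton} therefore has degree at most $2j$ in $a$, and its part of degree $2j$ is $\Theta^j_{g,n}(a)$. The summands of \eqref{eq:Theta} are likewise independent of the orientations.

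\begin{theorem}[Clader--Janda \cite{CJ}]\label{thm:CJ}
The parts of \eqref{eq:Pixton} of degree greater than $g$ vanish in the Chow ring.
\end{theorem}

\begin{proposition}\label{prop:vanish}
For $j>g$ and every $a\in\RR^n$, the class $\Theta^j_{g,n}(a)$ vanishes in the Chow ring.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:CJ} and polynomiality, this holds for any number of markings when the weights have sum zero. Fix $a$ with $\sum a_i=0$, and put $a[s]=(a_1-s,a_2,\dots,a_n)$. It suffices to show that all derivatives of the polynomial $s\mapsto\Theta^j_{g,n}(a[s])$ vanish at $s=0$.

Following \cite{CJWZ}, start from the relation
\[
\Theta^j_{g,n+N}\big(a[z_1+\dots+z_N],z_1,\dots,z_N\big)=0 .
\]
Multiply it by $\psi_{n+1}\cdots\psi_{n+N}$, take the coefficient of $z_1\cdots z_N$, and push forward to $\Mbar_{g,n}$. The factors $e^{z_i^2\psi_{n+i}/2}$ can be replaced by $1$.

Suppose that a vertex becomes unstable when the new legs are removed. It has genus $0$, some number $l\geq1$ of new legs, and at most two other half-edges. Its moduli space has dimension less than $l$, so the graph contributes zero. The other graphs come from some $\Gamma\in G_{g,n}$ and a map $f\colon\{1,\dots,N\}\to V$ placing the new legs. By the orbit--stabilizer theorem, we may sum over all $\Gamma$ and $f$ with weight $1/|\Aut(\Gamma)|$. The dilaton equation and (G2) show that the push-forward produces the factor
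\[
\prod_v(\chi_v)_{|f^{-1}(v)|}=(\chi)_N\,\EE\prod_{i=1}^N\theta_{f(i)}.
\]

For $y\in\RR^V$ and $s=y(V)$, let $H_\Gamma(y)$ be the degree-$j$ part of
\[
\xi_{\Gamma*}\,\Phi_\Gamma\big(p_\Gamma(a[s]);\ b(a[s])+y\big).
\]
It does not depend on $m$, because the entries of $b(a[s])+y$ have sum zero. Apart from the factor above, the contribution of $(\Gamma,f)$ is
\[
\Big[H_\Gamma\Big(\sum_iz_i1_{f(i)}\Big)\Big]_{z_1\cdots z_N}=\frac{\partial^NH_\Gamma}{\partial y_{f(1)}\cdots\partial y_{f(N)}}(0).
\]
Summing over $f$ and $\Gamma$, we obtain
\[
0=(\chi)_N\,\frac{d^N}{ds^N}\Big|_{s=0}\ \sum_\Gamma\frac{\EE\,H_\Gamma(s\theta)}{|\Aut(\Gamma)|}.
\]
The entries of $b(a[s])$ have sum $-s$, so the last sum is $\Theta^j_{g,n}(a[s])$ by definition.
\end{proof}

\section{Inversion of Pixton's formula}\label{sec:inversion}

\subsection{Integrals over flows}\label{ss:flows}
Let $\Gamma=(V,E)$ be an oriented graph with masses $m$, and let $b\in\RR^V$. For $w\in\RR^E$, put $u_v=(b-\delta w)_v/m_v$. As in \eqref{eq:region}, let $R_\Gamma(b)$ be the set of $w$ with $w_e(u_{e^-}-u_{e^+})>0$ for all $e$. For a polynomial $p(w)$, define
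\[
\Psi_\Gamma(p;b)=\int_{R_\Gamma(b)}p(w)\prod_{e\in E}\sgn(w_e)\,dw_e .
\]
The region does not change if a multiple of $m$ is added to $b$ on one component. If $\Gamma$ has a loop, then $\Psi_\Gamma=0$. If $E=\emptyset$, then $\Psi_\Gamma(p;b)=p$.

\begin{lemma}\label{lem:Psi}
\begin{enumerate}
\item[(a)] On $R_\Gamma(b)$ we have $|w_e|\leq\sum_v|b_v|$. In particular, $\Psi_\Gamma(p;0)=0$ if $E\neq\emptyset$.
\item[(b)] $\Psi_\Gamma(p;b)$ is a polynomial in $b$ whose coefficients are bounded functions of $m$. If $p$ is homogeneous, it is homogeneous of degree $\deg p+|E|$.
\item[(c)] If $e$ is not a loop, then
\begin{equation}\label{eq:DPsi}
D_e\Psi_\Gamma(p)=\Psi_\Gamma(\partial_ep)+\Psi_{\Gamma\setminus e}(p|_e).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ has no loops.

(a) Choose $c$ strictly between $u_{e^-}$ and $u_{e^+}$, and let $U=\{v:u_v>c\}$. On every edge between $U$ and its complement, including $e$, the flow leaves $U$. Hence
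\[
|w_e|\leq(\delta w)(U)=\sum_{v\in U}(b_v-m_vu_v)=\sum_{v\notin U}(m_vu_v-b_v).
\]
The first sum is at most $\sum|b_v|$ if $c\geq0$. The second is at most $\sum|b_v|$ if $c<0$.

(b) and (c). Outside a set of measure zero, the indicator function of $R_\Gamma(b)$ multiplied by $\prod_f\sgn(w_f)$ equals
\[
\prod_{f\in E}\frac{\sgn(w_f)+\sgn(u_{f^-}-u_{f^+})}2 .
\]
Replacing $(b,w)$ by $(b+t\delta_e,w+t1_e)$ leaves $u$ unchanged. So it changes only the factor $f=e$, by adding $\frac12(\sgn(w_e+t)-\sgn(w_e))$. Integration gives
\begin{equation}\label{eq:shift}
\Psi_\Gamma(p;b+t\delta_e)=\Psi_\Gamma\big(p(w+t1_e);b\big)+\int_0^t\Psi_{\Gamma\setminus e}\big(p|_{w_e=s};\ b+(t-s)\delta_e\big)\,ds .
\end{equation}

After subtracting a multiple of $m$ on each component, write $b=\sum t_e\delta_e$, where $e$ runs over a spanning forest. The $t_e$ are linear in the original vector $b$. Apply \eqref{eq:shift} once for each edge of the forest. By (a) and induction on $|E|$, the result is a polynomial in the $t_e$. Homogeneity follows from $R_\Gamma(\lambda b)=\lambda R_\Gamma(b)$ for $\lambda>0$. By (a), the polynomial is bounded on the unit ball uniformly in $m$, so its coefficients are bounded too. Finally, \eqref{eq:DPsi} is the derivative of \eqref{eq:shift} at $t=0$.
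\end{proof}

\subsection{The inversion identity}\label{ss:inverse}
For $A\subset E$, let $\Gamma_A=(V,A)$, and let $\Gamma/A$ be the graph obtained by contracting the edges of $A$. The vertices of $\Gamma/A$ are the components of $\Gamma_A$. Given a polynomial $p(w)$, define a polynomial in $b$ and $w'\in\RR^{E\setminus A}$ by
\[
p_A(w')=\Phi_{\Gamma_A}\big(p(\,\cdot\,,w');\ b-\delta w'\big),
\]
where $\Phi_{\Gamma_A}$ acts on the variables $w_e$ with $e\in A$. Put
\[
T^\Gamma_A(p;b)=\Psi_{\Gamma/A}(p_A;b),\qquad K_\Gamma(p;b)=\sum_{A\subset E}T_A^\Gamma(p;b).
\]
These are polynomials in $b$. If $E=\emptyset$, then $K_\Gamma(p;b)=p$.

\begin{proposition}\label{prop:inverse}
If $E\neq\emptyset$, then $K_\Gamma=0$ for every choice of masses.
\end{proposition}

\begin{proof}
Fix an edge $e$. We first prove that
\begin{equation}\label{eq:DK}
D_eK_\Gamma(p)-K_\Gamma(\partial_ep)=K_{\Gamma\setminus e}(p|_e)-K_{\Gamma/e}(p|_e).
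\end{equation}
Write $\nabla_A=D_eT^\Gamma_A(p)-T^\Gamma_A(\partial_ep)$. Let $A\subset E\setminus\{e\}$ and $A'=A\cup\{e\}$. Put $\epsilon=1$ if the ends of $e$ lie in the same component of $\Gamma_A$, and $\epsilon=0$ otherwise.

Consider $\nabla_A$. If $\epsilon=1$, then $e$ is a loop of $\Gamma/A$, and $T^\Gamma_A=0$. If $\epsilon=0$, then \eqref{eq:DPsi} and the chain rule give
\[
D_eT_A^\Gamma(p)=\Psi_{\Gamma/A}\big((D_e+\partial_e)p_A\big)+\Psi_{(\Gamma\setminus e)/A}(p_A|_e).
\]
The operator $D_e+\partial_e$ kills $b-\delta w'$, so $(D_e+\partial_e)p_A=(\partial_ep)_A$. In both cases,
\[
\nabla_A=(1-\epsilon)\,T_A^{\Gamma\setminus e}(p|_e).
\]

Now consider $\nabla_{A'}$. The vector $\delta_e$ becomes zero on $\Gamma/A'$, so $D_e$ acts only on $p_{A'}$. We apply \eqref{eq:DPhi} to $\Gamma_{A'}$, in which $e$ is a bridge exactly when $\epsilon=0$. We always have $\Gamma/A'=(\Gamma/e)/A$, and for $\epsilon=1$ we also have $\Gamma/A'=(\Gamma\setminus e)/A$. Therefore
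\[
\nabla_{A'}=-T_A^{\Gamma/e}(p|_e)+\epsilon\,T_A^{\Gamma\setminus e}(p|_e).
\]
Summing $\nabla_A+\nabla_{A'}$ over $A$ proves \eqref{eq:DK}.

We now use induction on $|E|$, and then on $\deg p$. The right side of \eqref{eq:DK} vanishes: its two terms both equal $p|_e$ if $|E|=1$, and both are zero if $|E|>1$. Also $K_\Gamma(\partial_ep)=0$ by induction. Hence $D_eK_\Gamma(p)=0$ for all $e$.

Moreover, each $T^\Gamma_A(p;b)$ is unchanged when a multiple of $m$ is added to $b$ on a component of $\Gamma$. These directions and the $\delta_e$ span $\RR^V$, so $K_\Gamma(p;b)=K_\Gamma(p;0)$. At $b=0$, the terms with $A\neq E$ vanish by Lemma~\ref{lem:Psi}(a). The remaining term is $\Phi_\Gamma(p;0)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{ss:proof-exact}
Let $\Gamma$ be a stable graph and $A\subset E$. The numbers $\chi_v$ add under contraction. The form $\Psi_{\Gamma/A}$ depends on $m$ only through the total masses of the components of $\Gamma_A$. The polynomial $p_A$ depends only on the ratios within these components. By (G1),
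\begin{equation}\label{eq:indep}
\EE\,T^\Gamma_A(p;b)=\EE\,\Psi_{\Gamma/A}(\EE\,p_A;b).
\end{equation}
On the right, the outer average is \eqref{eq:average} for the stable graph $\Gamma/A$, and the inner one is taken separately on each component of $\Gamma_A$. All averages converge by Lemma~\ref{lem:Psi}(b).

Consider the right side of \eqref{eq:exact} in $\cS_{g,n}$, with each $\Theta^{\leq g(v)}$ replaced by the full series $\Theta$. Expand the vertex classes by \eqref{eq:Theta}. A stable graph with a stable graph inserted at each vertex is the same as a stable graph $\Gamma$ with a subset $A\subset E$ of inserted edges. The outer graph is $\Gamma/A$, and the inserted graphs are the components of $\Gamma_A$. By the orbit--stabilizer theorem, the sum becomes a sum over all $\Gamma$ and $A$ with weight $1/|\Aut(\Gamma)|$.

Let $w'$ be the flow on the outer graph. The sums of the leg weights at the vertices of the inserted graphs form the vector $b(a)-\delta w'$. An outer edge $e=(h,h')$ receives the factor $e^{w_e^2(\psi_h+\psi_{h'})/2}$ from the legs of the inserted graphs, and the factor $|w_e|=\sgn(w_e)w_e$ from the measure. By \eqref{eq:indep}, the whole expression is therefore
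\[
\sum_{\Gamma\in G_{g,n}}\frac1{|\Aut(\Gamma)|}\Big[\Gamma,\ \EE\,K_\Gamma\big(p_\Gamma(a);b(a)\big)\Big].
\]
By Proposition~\ref{prop:inverse}, only the trivial graph contributes, and it gives $\prod_ie^{a_i^2\psi_i/2}$. In the Chow ring, Proposition~\ref{prop:vanish} allows us to replace each $\Theta$ by $\Theta^{\leq g(v)}$. This proves \eqref{eq:exact}.

It remains to show that $\EE\,\Psi_\Gamma(p;b)\in\QQ[b]$ for $p\in\QQ[w]$. For $E\neq\emptyset$, Proposition~\ref{prop:inverse} and \eqref{eq:indep} give
\[
\EE\,\Psi_\Gamma(p;b)=-\sum_{A\neq\emptyset}\EE\,\Psi_{\Gamma/A}(\EE\,p_A;b).
\]
The polynomials $\EE\,p_A$ have rational coefficients by (G2), so the claim follows by induction on $|E|$.\qed

\section{The coefficients of rational strata}\label{sec:coeff}

\subsection{Proof of Theorem~\ref{thm:main}}
For each pair in $\cS_{g,n}$, choose a combination of reduced pairs with the same Chow class by applying Theorem~\ref{thm:JW} at every vertex. At the vertices with $d_v=g(v)$, use a combination with bouquet coefficient \eqref{eq:JW}. This defines a linear map $\rho\colon\cS_{g,n}\to\cS_{g,n}$.

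Call a pair \emph{low} if $d_v<g(v)$ at some vertex $v$. The graphs that $\rho$ inserts at such a vertex have genus $g(v)$ and fewer than $g(v)$ edges, so they are not rational. Hence the image of a low pair under $\rho$ has rational part zero.

Let $j\leq h$. By \eqref{eq:count}, a pair of genus $h$ and degree $j$ is low unless $j=h$ and it has one vertex. By Lemma~\ref{lem:Phi}, graphs with loops do not occur in \eqref{eq:Theta}. It follows that
\[
\Theta^{\leq h}_{h,l}(a_1,\dots,a_l)=\sum_{k_1+\dots+k_l=h}\ \prod_{i=1}^l\frac{a_i^{2k_i}\psi_i^{k_i}}{2^{k_i}k_i!}+(\text{low pairs}).
\]
Since $2^kk!\,(2k+1)!!=(2k+1)!$, reduction of the displayed sum gives the bouquet the coefficient $F_h(a_1,\dots,a_l)$. It produces no other rational graph.

Now apply $\rho$ to the degree-$d$ part of the right side of \eqref{eq:exact}. Inserting a low pair into a graph gives a low pair. So rational graphs arise only when we take the displayed sum at every vertex of a loopless graph $\Gamma$. In that case $|V|=d-g+1$ by \eqref{eq:count}, and the only rational graph produced is $\Gammaloop$. We obtain the relation
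\begin{equation}\label{eq:generating}
\frac1{d!}\Big(\frac12\sum_{i=1}^na_i^2\psi_i\Big)^d=\sum_{\substack{\Gamma\text{ without loops}\\|V|=d-g+1}}P_\Gamma(a)\,(\xi_{\Gammaloop})_*(1)+\cdots,
\end{equation}
in which the omitted terms are reduced and not rational. By Lemma~\ref{lem:Psi}(b) and Section~\ref{ss:proof-exact}, all its coefficients lie in $\QQ[a]$, and $P_\Gamma$ is homogeneous of degree $2|E|+2\sum g(v)=2d$. The coefficient of $\prod a_i^{2k_i}$ in \eqref{eq:generating} is the required relation.

The polynomial $F_h$ is non-negative, and it is positive away from the origin. Hence $P_\Gamma\geq0$, and positivity is clear for the trivial graph. Assume that $|V|\geq2$ and $\sum a_i\neq0$. For almost every $m$, the function $v\mapsto b(a)_v/m_v$ is not constant. It suffices to show that the open set $R_\Gamma$ is non-empty for such $m$.

Consider the flows $w$ for which $u$ is not constant and every edge satisfies $w_e=0$ or $w_e(u_{e^-}-u_{e^+})>0$. The zero flow is one of them. Choose one whose support is as large as possible. An edge $e$ outside the support has $u_{e^-}=u_{e^+}$, since otherwise we could put a small flow on it. In particular the support is not empty.

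Suppose that the support is not all of $E$. Then some edge $e$ outside it shares a vertex with an edge $f$ in it. They share only one vertex, because $u$ takes different values at the ends of $f$. A small change of $w_f$ then keeps the support and makes $u_{e^-}\neq u_{e^+}$, a contradiction. So $w\in R_\Gamma$.\qed

\subsection{The coefficients in degree $g+1$}

\begin{corollary}\label{cor:two}
Let $\Gamma$ have no loops and two vertices joined by $c$ edges. For $j=1,2$, let the $j$-th vertex have genus $g_j$ and set of legs $I_j$. Put $\chi_j=2g_j-2+c+|I_j|$ and $b_j=\sum_{i\in I_j}a_i$. Then
\begin{align*}
P_\Gamma(a)={}&\frac1{c!\,8^{g_1+g_2}}\sum_{p,q\geq0}\frac{(\chi_2)_p(\chi_1)_q}{(\chi_1+\chi_2)_{p+q}}\,\frac{b_1^p(-b_2)^q}{p!\,q!}\\
&\cdot\bigg[\prod_{i\in I_1}S(t_1a_i)\prod_{i\in I_2}S(t_2a_i)\bigg(\frac1{4t_1t_2}\log\frac{1-(t_1-t_2)^2z^2}{1-(t_1+t_2)^2z^2}\bigg)^{c}\,\bigg]_{t_1^{2g_1}t_2^{2g_2}z^{p+q}}.
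\end{align*}
\end{corollary}

\begin{proof}
We have $|\Aut(\Gamma)|=c!$. Orient all edges from the first vertex to the second, and put $W=\theta_2b_1-\theta_1b_2$. Then $u_1-u_2$ is a positive multiple of $W-\sum w_e$. So $R_\Gamma$ is the interior of the simplex with vertices $0$ and $W1_e$ for $e\in E$. Dirichlet's integral gives
\[
\int_{R_\Gamma}\prod_e\frac{|w_e|^{2j_e-1}}{(2j_e-1)!}\,dw_e=\frac{W^M}{M!},\qquad M=\sum_e2j_e .
\]
Each edge contributes to \eqref{eq:P} through the series
\[
|w|\,S(t_1w)S(t_2w)=\sum_{j\geq1}\frac{(t_1+t_2)^{2j}-(t_1-t_2)^{2j}}{4j\,t_1t_2}\cdot\frac{|w|^{2j-1}}{(2j-1)!}.
\]
Replacing $|w|^{2j-1}/(2j-1)!$ by $z^{2j}$ turns this into the logarithmic series in the statement. Finally, (G2) evaluates $\EE\,W^M/M!$.
\end{proof}

\begin{example}
Take $(g,n)=(2,1)$, with the leg on the first vertex. There are three graphs $\Gamma_1,\Gamma_2,\Gamma_3$, given by $(g_1,g_2,c)=(0,0,3)$, $(0,1,2)$ and $(1,1,1)$. Theorem~\ref{thm:main} reads
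\[
\psi_1^3=\frac1{2520}(\xi_{\Gammaloop_1})_*(1)+\frac1{480}(\xi_{\Gammaloop_2})_*(1)+\frac{19}{40320}(\xi_{\Gammaloop_3})_*(1)+\cdots .
\]
\end{example}

\section{Relations among rational strata in degree $g+1$}\label{sec:nonunique}

A \emph{banana} of genus $h$ is a stable graph with two vertices of genus $0$ joined by $h+1$ edges. Given a collection of disjoint transpositions of markings, we call an element \emph{alternating} if each transposition changes its sign. We will compare the coefficients of bananas in alternating relations of different genera.

\subsection{A vanishing lemma}

\begin{lemma}\label{lem:banana}
Let $N\geq3$ and $k\geq2h+3$. Let $\beta$ be a topological recursion relation of degree $h+1$ on $\Mbar_{h,2k+N}$ that is alternating for the transpositions $(2j-1\ \ 2j)$, $1\leq j\leq k$. Then every banana has coefficient zero in $\beta$.
\end{lemma}

\begin{proof}
We use rational cohomology and its weight filtration $W_\bullet$ \cite{De}. Let $U_i\subset\Mbar_{h,2k+N}$ be the open substack of curves with at most $i$ irreducible components, and let $Y=U_2\setminus U_1$.

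A pair of degree $h+1$ with one vertex has $\psi$ classes on fewer than $k$ legs. It is fixed by one of the transpositions, so it does not occur in $\beta$. Hence the terms of $\beta$ are supported on reducible curves, and they define an alternating class
\[
\widetilde\beta\in W_{2h+2}H_Y^{2h+2}(U_2)
\]
whose image in $H^{2h+2}(U_2)$ is zero.

The open stratum of a banana $B$ is a connected component of $Y$. Indeed, smoothing any node gives an irreducible curve, and any further degeneration has at least three components. This stratum has codimension $h+1$. The only contraction of $B$ with two vertices is $B$ itself. So the component of $\widetilde\beta$ along this stratum is a nonzero constant times the coefficient of $B$ in $\beta$.

By the exact sequence for cohomology with supports, $\widetilde\beta$ comes from an alternating element of $W_{2h+2}H^{2h+1}(U_1)$. We show that every such element is zero.

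Let $\mathcal B\subset\Mbar_{h,N}$ be the locus of irreducible curves. Let $\mathcal C\to\mathcal B$ be the universal curve with its nodes and markings removed. This morphism is smooth with connected fibres. Let $\pi\colon\mathcal C^M\to\mathcal B$ be its $M$-th fibre power. We claim that
\begin{equation}\label{eq:claim}
\text{antisymmetrization over $l$ disjoint transpositions kills $H^i(\mathcal C^M)$ if $i<l$.}
\end{equation}
By Poincar\'e duality, we may instead consider $H_c^{2\dim\mathcal B+2M-i}(\mathcal C^M)$. In the Leray spectral sequence, only the sheaves $R^q\pi_!\QQ$ with $q\geq2M-i$ contribute to this group. Their stalks are sums of products $\bigotimes_{s=1}^MH_c^{q_s}(C)$, with $C$ a fibre of $\mathcal C$, in which at most $i$ of the $q_s$ differ from $2$. For each such summand, one of the $l$ transpositions exchanges two factors $H_c^2(C)=\QQ$ and so acts trivially. This proves \eqref{eq:claim}.

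The stack $U_1$ is the complement in $\mathcal C^{2k}$ of the union $\Delta$ of the diagonals $\Delta_{st}\cong\mathcal C^{2k-1}$. Consider the exact sequence
\[
H^{2h+1}(\mathcal C^{2k})\to H^{2h+1}(U_1)\to H^{2h+2}_\Delta(\mathcal C^{2k}).
\]
The first group has no nonzero alternating element, by \eqref{eq:claim}. A proper surjection is surjective on the lowest weight part of Borel--Moore homology. Hence $W_{2h+2}$ of the third group is contained in the sum of the Gysin images of the groups $H^{2h}(\Delta_{st})$. At least $k-2>2h$ of the transpositions fix both $s$ and $t$. So antisymmetrization kills each of these images, again by \eqref{eq:claim}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonunique}}
For $\sigma\in\{\pm1\}^{2g+2}$, let $B_\sigma\in G_{g,4g+4}$ be the banana with vertices $v_{+1}$ and $v_{-1}$ in which leg $2j-1$ lies on $v_{\sigma_j}$ and leg $2j$ lies on $v_{-\sigma_j}$. Define a linear form on $\cS_{g,4g+4}$ by
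\[
L(\alpha)=\sum_\sigma\sigma_1\cdots\sigma_{2g+2}\cdot\big(\text{coefficient of }[B_\sigma,1]\text{ in }\alpha\big).
\]
It depends only on the rational part of $\alpha$, and it changes sign under each transposition $(2j-1\ \ 2j)$.

In \eqref{eq:generating}, take $d=g+1$ and $a_{2j-1}=-a_{2j}=s_j$. The left side is even in each $s_j$. So the coefficient of $s_1\cdots s_{2g+2}$ on the right side is a relation $\alpha$ with only reduced terms. Corollary~\ref{cor:two} gives
\[
P_{B_\sigma}(a)=\frac{\big(\sum_j\sigma_js_j\big)^{2g+2}}{(g+1)!\,(2g+2)!},\qquad\text{so}\qquad L(\alpha)=\frac{2^{2g+2}}{(g+1)!}\neq0 .
\]

It remains to show that $L$ vanishes on $\xi_{\Gamma*}(\prod_v\beta_v)$ whenever some $\beta_v$ is a relation and $g(v)<g$. We may assume that $\Gamma$ is a contraction of some $B_\sigma$. If $\Gamma=B_\sigma$, then $L$ sees only the degree-$0$ parts of the $\beta_v$, and the degree-$0$ part of a relation is zero.

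Otherwise $\Gamma$ has one vertex, of genus $h<g$, and $g-h$ loops. Then $L$ sees only the bananas in the degree-$(h+1)$ part $\beta$ of the relation at this vertex. Without changing the value of $L$, we may replace $\beta$ by its alternating part for the first $2g+1$ transpositions. We have $2g+1\geq2h+3$, and there are $2+2(g-h)\geq3$ other markings. By Lemma~\ref{lem:banana}, the value of $L$ is zero.\qed

\section{Application to intersection numbers}\label{sec:WK}

We deduce Corollary~\ref{cor:DVV} from Theorem~\ref{thm:exact}. The argument does not use Theorem~\ref{thm:JW}. Put
\[
\cV_{g,n}(a)=\int_{\Mbar_{g,n}}\exp\Big(\frac12\sum_ia_i^2\psi_i\Big)=\sum_k\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g\prod_{i=1}^n\frac{a_i^{2k_i}}{2^{k_i}k_i!},
\]
and put $\cV_{g,n}=0$ in the unstable cases.

The integral of $\Theta^{\leq g}_{g,n}$ vanishes unless $3g-3+n\leq g$, that is, unless $(g,n)$ is $(0,3)$ or $(1,1)$. In these two cases the trivial graph is the only graph without loops, so the integral is $\cV_{g,n}$. Hence only loopless graphs with all $\chi_v=1$ contribute to the integral of \eqref{eq:exact}. For them, the $m_v$ are independent exponential variables of rate $1$.

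Assume that all $a_i$ are positive, and let $w\in R_\Gamma$. At a vertex where $u_v$ is smallest, the flow on every edge is incoming, so $x_v>0$. It follows that $u_v>0$ and $x_v>0$ at every vertex.

For a fixed flow $w$ with all $x_v>0$, the \emph{times} $m_v/x_v$ are independent exponential variables with rates $x_v$. We have $w\in R_\Gamma$ exactly when the flow on every edge runs from the earlier vertex to the later one. Let $\Pi_\Gamma(w)$ be the probability of this event. Fubini's theorem gives
\begin{equation}\label{eq:volume}
\cV_{g,n}(a)=\sum_{\substack{\Gamma\text{ without loops}\\ \text{all }\chi_v=1}}\frac1{|\Aut(\Gamma)|}\int_{\{\text{all }x_v>0\}}\Pi_\Gamma(w)\prod_v\cV_{g(v),n(v)}(\ba_v)\prod_e|w_e|\,dw_e .
\end{equation}

Since $\sum_vx_v=\sum_ia_i$, the vertex $v$ is the earliest with probability $x_v/\sum a_i$. Conditionally on this, the remaining waiting times are independent exponential variables with the same rates as before. Therefore
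\[
\Big(\sum_ia_i\Big)\Pi_\Gamma(w)=\sum_vx_v\,\Pi_{\Gamma-v}(w),
\]
where $v$ runs over the vertices at which the flow on every edge is outgoing. Here $\Gamma-v$ is obtained by removing $v$ and turning each edge at $v$ into a leg of weight $|w_e|$. This does not change $x$ at the other vertices, and $\Pi_{\Gamma-v}$ is the product of the probabilities for the components.

Let $2g-2+n\geq2$. Then such a vertex $v$ has an edge, and it has a leg because $x_v>0$. So it has genus $0$, with either two legs and one edge, or one leg and two edges. Applying \eqref{eq:volume} to the components of $\Gamma-v$, we get
\begin{align}
\Big(\sum_ia_i\Big)\cV_{g,n}(a)={}&\sum_{i<j}\int_0^{a_i+a_j}(a_i+a_j-w)\,\cV_{g,n-1}\big(w,a_{[n]\setminus\{i,j\}}\big)\,w\,dw\notag\\
&+\frac12\sum_i\iint_{\substack{w,w'>0\\ w+w'<a_i}}(a_i-w-w')\bigg(\cV_{g-1,n+1}\big(w,w',a_{[n]\setminus\{i\}}\big)\label{eq:recursion}\\
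&\qquad+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=[n]\setminus\{i\}}}\cV_{g_1,|I|+1}(w,a_I)\,\cV_{g_2,|J|+1}(w',a_J)\bigg)ww'\,dw\,dw',\notag
\end{align}
where $[n]=\{1,\dots,n\}$. The factor $\frac12$ compensates for the ordering of the two edges. Up to normalization, \eqref{eq:recursion} is the top-degree part of the recursion that Norbury \cite{No} found by counting ribbon graphs.

Both sides of \eqref{eq:recursion} are polynomials. Take the coefficient of $a_1^{2k_1+1}\prod_{i\geq2}a_i^{2k_i}$. The summands on the right with $i\neq1$ are even in $a_1$ and do not contribute. For the others, use
\[
\frac1{2^ll!}=\frac{(2l+1)!!}{(2l+1)!}=\frac{(2l-1)!!}{(2l)!}
\]
together with
\begin{align*}
\int_0^s(s-w)\frac{w^{2l+1}}{(2l+1)!}\,dw&=\frac{s^{2l+3}}{(2l+3)!},\\
\iint_{\substack{w,w'>0\\ w+w'<s}}(s-w-w')\frac{w^{2l+1}(w')^{2l'+1}}{(2l+1)!\,(2l'+1)!}\,dw\,dw'&=\frac{s^{2l+2l'+5}}{(2l+2l'+5)!}.
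\end{align*}
After multiplication by $(2k_1+1)!\prod_{i\geq2}2^{k_i}k_i!$, the result is Corollary~\ref{cor:DVV}.\qed

\end{document}
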